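\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Law}{\mathscr L}
\newcommand{\CC}{\mathscr C}
\newcommand{\wto}{\rightharpoonup}

\title[A short proof of averaging for stochastic CGL equations]
{A short proof of the averaging principle for stochastic complex
Ginzburg--Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Liu and R\"ockner proved the first and second Bogolyubov theorems and a
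global averaging principle for stochastic complex Ginzburg--Landau equations
with rapidly oscillating coefficients. We derive all three from one continuity
theorem, proved by comparing the solution with a smoothed Picard iterate of the
averaged solution. The comparison uses monotonicity, the $L^2$ energy estimate
and a Riemann--Lebesgue lemma. It needs no estimate of time increments, no
higher Sobolev estimate and no tightness argument. As a result, the $H^1$ and
$H^2$ hypotheses of the original theorems can be dropped and their
dissipativity condition can be weakened.
\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic complex Ginzburg--Landau (CGL) equation
\begin{equation}\label{eq:eps}
\dd u^\eps=\big[(1+i\alpha)\Delta u^\eps-(\gamma(t/\eps)+i\beta)|u^\eps|^2u^\eps
+f(t/\eps,u^\eps)\big]\dd t+g(t/\eps,u^\eps)\,\dd W
\end{equation}
for functions of mean zero on $\T^d$, $d\le3$. Here $\alpha,\beta\in\R$,
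$0<\eps\le1$, $W$ is a two-sided cylindrical Wiener process,
$\gamma\ge|\beta|/\sqrt3$ is bounded, and $f,g$ are Lipschitz on $L^2$.
Replacing $\gamma,f,g$ by their time averages gives
\begin{equation}\label{eq:avg}
\dd\bar u=\big[(1+i\alpha)\Delta\bar u-(\bar\gamma+i\beta)|\bar u|^2\bar u
+\bar f(\bar u)\big]\dd t+\bar g(\bar u)\,\dd W .
\end{equation}
As $\eps\to0$, one can compare solutions of the two Cauchy problems (the
\emph{first Bogolyubov theorem}), bounded solutions on the whole line (the
\emph{second Bogolyubov theorem}), or attractors (the \emph{global averaging
principle}).

Cheng, Liu and R\"ockner \cite[Theorems 3.4, 4.10 and 5.4]{CLR} established all
three comparisons, building on \cite{CL}. They use Khasminskii's time
discretization \cite{Kh}, in the variational form found in \cite{LRSX}. Since
the cubic term oscillates, they must estimate time increments of both solutions
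in $L^4$. This calls for $H^1$ moments, interpolation, and a cutoff level tuned
to $\eps$. Their long-time results also rely on $H^2$ estimates and tightness.
Chen, Cheng and Liu \cite{CCL} recently treated a real, distribution-dependent
version of \eqref{eq:eps}. They obtain mean-square convergence on the whole
line and reach $L^2$ initial data by density. Their proof still uses $H^1$
moments, time increments and $H^1$-valued noise.

The purpose of this paper is to give a proof that needs none of these
estimates. Let $A_\eps$ and $\bar A$ be the drifts of \eqref{eq:eps} and
\eqref{eq:avg}, and let $J=e^{\delta\Delta}$. We compare $u^\eps$ with
\begin{equation}\label{eq:idea}
v^\eps(t)=J\bar u(t)+\int_0^tJ\big[A_\eps(r,\bar u(r))-\bar A(\bar u(r))\big]\dd r .
\end{equation}
The integral is taken along a path that does not depend on $\eps$, so it tends
to zero by a Riemann--Lebesgue lemma. On the other hand, the drift of $v^\eps$
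is exactly $JA_\eps(t,\bar u)$. Thus $v^\eps$ solves \eqref{eq:eps} up to an
error that is small with $\delta$, and monotonicity keeps it close to $u^\eps$.
The cubic part of the error is bounded by a multiple of $\gamma(t/\eps)$, which
is the weight that the energy estimate provides. So $\gamma$ is allowed to
vanish when $\beta=0$.

This argument shows that solutions depend continuously on coefficients that
converge weakly in time (Theorem \ref{th:cont}). The first Bogolyubov theorem
is a special case (Theorem \ref{th:first}), and the other two results follow
from it by exponential contraction (Theorems \ref{th:second} and
\ref{th:global}). Compared with \cite{CLR}, the initial data need only be
square integrable in $L^2$, nothing is assumed about $f$ and $g$ in $H^1$ or
$H^2$, and the condition $\lambda_*-\lambda_f>\frac92L_g^2$ becomes
$\lambda_*-\lambda_f>\frac12L_g^2$. The second Bogolyubov theorem holds in mean
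square, uniformly on $\R$, as it does in the setting of \cite{CCL}.

The individual ingredients are classical. Deducing averaging from continuous
dependence goes back to Gikhman \cite{Gi} and to Krasnosel'skii and Krein
\cite{KK}. For semilinear stochastic evolution equations this was done by
Seidler and Vrko\v c \cite{SV}, and Maslowski, Seidler and Vrko\v c \cite{MSV}
passed to unbounded intervals through asymptotic stability. The integral in
\eqref{eq:idea} is a version of Bogolyubov's change of variables \cite{BM}.
Mollifying an equation and estimating the commutator is familiar from
\cite{DL}. The contribution here is to combine these ideas as in
\eqref{eq:idea}, so that no regularity beyond the energy estimate is needed.

Section \ref{s:wp} contains the standard energy estimates. Section
\ref{s:first} contains the main argument and the first Bogolyubov theorem.
Sections \ref{s:second} and \ref{s:global} give the long-time results. The
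usual construction of solutions is recalled in the Appendix. No result of
\cite{CLR} is used.

\medskip\noindent\textbf{Notations.}
We write $L^p$ for the complex $L^p$ functions on $\T^d$ with mean zero.
The space $H=L^2$ has the real inner product
$\la x,y\ra=\operatorname{Re}\int x\bar y$, and the same brackets denote
dualities. We write $\|\cdot\|$ both for the norm of $H$ and for the
Hilbert--Schmidt norm of $L_2(U,H)$, where $U$ is the separable Hilbert space
on which $W$ is defined. Let $V=H^1\cap H$ with $\|x\|_V=\|\nabla x\|$. Then
$V\subset L^6$, $L^{4/3}\subset V^*$, and $\|x\|_V^2\ge\lambda_*\|x\|^2$, where
$\lambda_*$ is the first eigenvalue of $-\Delta$ on $H$. Let $B(x)$ be
$|x|^2x$ minus its mean.

The operators $J_\delta=e^{\delta\Delta}$, $\delta>0$, are symmetric, commute
with $\Delta$, and map $L^1$ and $V^*$ boundedly into $V$. On $V$ and on $L^p$,
$1\le p<\infty$, they are contractions and tend strongly to $I$ as
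$\delta\to0$. Since $1-e^{-r}\le\sqrt r$,
\begin{equation}\label{eq:J}
\|x-J_\delta x\|\le\sqrt\delta\,\|x\|_V,\qquad
\|x-J_\delta x\|_{V^*}\le\sqrt\delta\,\|x\| .
\end{equation}
The filtration $(\mathcal F_t)$ is the usual augmentation of the one generated
by the increments of $W$ up to time $t$. We write $\Law$ for the law of a
random variable, and $Pr_2(H)$ for the laws on $H$ with finite second moment,
equipped with the Wasserstein distance $W_2$. Time arguments are often omitted.

\section{Well-posedness of stochastic CGL equations}\label{s:wp}

Fix $\alpha,\beta$ and constants $K,L_f,L_g$. Let $\CC$ be the class of triples
$F=(\gamma,f,g)$ of continuous maps $\gamma:\R\to\R$, $f:\R\times H\to H$ and
$g:\R\times H\to L_2(U,H)$ such that, for all $t\in\R$ and $x,y\in H$,
\begin{itemize}
\item[\textbf{(H$_\gamma$)}] $|\beta|/\sqrt3\le\gamma(t)\le K$;
\item[\textbf{(H$_f$)}] $\|f(t,x)-f(t,y)\|\le L_f\|x-y\|$ and $\|f(t,0)\|\le K$;
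\item[\textbf{(H$_g$)}] $\|g(t,x)-g(t,y)\|\le L_g\|x-y\|$ and $\|g(t,0)\|\le K$.
\end{itemize}
Constants $C$ may depend on the length $T$ of the time interval, but they are
the same for all $F\in\CC$. Put $c=\gamma+i\beta$ and consider
\begin{equation}\label{eq:F}
\dd u=A(t,u)\,\dd t+g(t,u)\,\dd W,\qquad
A(t,x)=(1+i\alpha)\Delta x-c(t)B(x)+f(t,x).
\end{equation}

The lower bound in (H$_\gamma$) says that $|c|\le2\gamma$. The derivative of
$a\mapsto|a|^2a$ on $\mathbb C$ in the direction $h$ is $2|a|^2h+a^2\bar h$, and
\[
\operatorname{Re}\big[c\,(2|a|^2h+a^2\bar h)\,\bar h\big]
\ge(2\gamma-|c|)\,|a|^2|h|^2\ge0 .
\]
Integrating along segments gives the well-known monotonicity inequality
\begin{equation}\label{eq:mono}
\la A(t,x)-A(t,y),x-y\ra\le-\|x-y\|_V^2+\la f(t,x)-f(t,y),x-y\ra,
\qquad x,y\in V.
\end{equation}

\begin{definition}\label{def:sol}
Let $\zeta\in L^2(\Omega,\mathcal F_s;H)$. A \emph{solution} with $u(s)=\zeta$
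is a continuous adapted $H$-valued process such that, almost surely and for
every $T>0$, the integral form of \eqref{eq:F} holds in $V^*$ on $[s,s+T]$ and
\[
\mathcal E(u):=1+\sup_{[s,s+T]}\|u\|^2
+\int_s^{s+T}\big(\|u\|_V^2+\gamma\|u\|_{L^4}^4\big)\dd t<\infty .
\]
\end{definition}

\begin{remark}
Every solution in the sense of \cite[Definition 2.2]{CLR} is a solution in this
sense. By \eqref{eq:energy} below, the two notions agree if $\gamma>0$
everywhere, and in particular if $\beta\ne0$. When $\gamma$ may vanish, the
weight is needed for square integrable data: consider $\gamma=\beta=0$,
$f=g=0$, and a datum without fourth moment.
\end{remark}

We use the following two standard lemmas.

\begin{lemma}\label{lem:gron}
Let $w$ be a continuous adapted $H$-valued process on $[0,T]$, $\sigma$ a
progressively measurable $L_2(U,H)$-valued process, $D\ge0$ a nondecreasing
process, and $\xi\ge0$ a random variable. Suppose that for all $t\le T$
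\[
\|w(t)\|^2+D(t)\le\xi+C\!\int_0^t\!\|w\|^2\dd r+2\!\int_0^t\!\la w,\sigma\,\dd W\ra,
\qquad
\int_0^t\!\|\sigma\|^2\dd r\le\xi+C\!\int_0^t\!\|w\|^2\dd r .
\]
Then $\E\big(\sup_{[0,T]}\|w\|^2+D(T)\big)^p\le C_p\,\E\xi^p$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Let $S(t)=\sup_{[0,t]}\|w\|^2$ and suppose $\E\xi^p<\infty$. By stopping, we
may assume that $\E S(T)^p<\infty$. The Burkholder--Davis--Gundy and Young
inequalities give, for every $\eta>0$,
\[
\E\sup_{t'\le t}\Big|\int_0^{t'}\la w,\sigma\,\dd W\ra\Big|^p
\le\eta\,\E S(t)^p+C_{p,\eta}\Big(\E\xi^p+\int_0^t\E S(r)^p\,\dd r\Big).
\]
Take $\eta$ small and apply Gronwall's lemma. This bounds $\E S(T)^p$, and then
also $\E D(T)^p$.
\end{proof}

The next lemma is It\^o's formula for the squared norm; compare \cite{GS}. We
prove it by smoothing, in the spirit of \cite{Kr}, so as to allow for the
weight $\gamma$.

\begin{lemma}\label{lem:ito}
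Let $w(t)=w(0)+\int_0^t(a+b)\,\dd r+\int_0^t\sigma\,\dd W$ in $V^*$, where
$w(0)\in H$ is $\mathcal F_0$-measurable, the integrands are progressively
measurable, and almost surely
\[
\int_0^T\Big(\|w\|_V^2+\|a\|_{V^*}^2+\|b\|_{L^{4/3}}(1+\|w\|_{L^4})
+\|\sigma\|^2\Big)\dd t<\infty .
\]
Then $w$ is continuous in $H$ and
$\dd\|w\|^2=\big(2\la a+b,w\ra+\|\sigma\|^2\big)\dd t+2\la w,\sigma\,\dd W\ra$.
\end{lemma}

\begin{proof}
By localization we may assume that $\|w(0)\|$ and the displayed integral are
bounded. For $Q=J_\delta$ or $Q=J_\delta-J_{\delta'}$, the ordinary It\^o
formula in $H$ gives
\[
\dd\|Qw\|^2=\big(2\la a+b,Q^2w\ra+\|Q\sigma\|^2\big)\dd t
+2\la Qw,Q\sigma\,\dd W\ra .
\]
With the second choice, Lemma \ref{lem:gron} and dominated convergence show
that $J_\delta w$ is Cauchy in $L^2(\Omega;C([0,T];H))$ as $\delta\to0$. Its
limit is $w$. Now let $\delta\to0$ with the first choice.
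\end{proof}

\begin{prop}\label{prop:wp}
For $F\in\CC$ and $\zeta\in L^2(\Omega,\mathcal F_s;H)$, equation \eqref{eq:F}
has a unique solution $u=u_F(\cdot,s,\zeta)$. For all $p\ge1$,
\begin{gather}
\E\,\mathcal E(u)^p\le C_p\big(1+\E\|\zeta\|^{2p}\big),\label{eq:energy}\\
\E\sup_{s\le t\le s+T}\|u_F(t,s,\zeta)-u_F(t,s,\zeta')\|^2
\le C\,\E\|\zeta-\zeta'\|^2 .\label{eq:lip}
\end{gather}
The process $u(s+\cdot)$ is a measurable function of $\zeta$ and
$(W(s+t)-W(s))_{t\ge0}$, and this function is determined by $F(s+\cdot)$ and
$\Law(\zeta)$.
\end{prop}

\begin{proof}
We have
$2\la A(t,x),x\ra+\|g(t,x)\|^2\le-2\|x\|_V^2-2\gamma\|x\|_{L^4}^4+C(1+\|x\|^2)$.
So Lemmas \ref{lem:ito} and \ref{lem:gron}, with $\xi=\|\zeta\|^2+C$, give
\eqref{eq:energy}. By \eqref{eq:mono}, the same lemmas apply to the difference
of two solutions with $\xi=\|\zeta-\zeta'\|^2$. This gives \eqref{eq:lip} and
uniqueness. Existence and the last assertion come from the Galerkin
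construction in the Appendix.
\end{proof}

\section{The first Bogolyubov theorem}\label{s:first}

\begin{definition}\label{def:weak}
For $F_n,F\in\CC$ we write $F_n\wto F$ if, for all $a<b$ and all $x\in H$,
\[
\Big|\int_a^b(\gamma_n-\gamma)\,\dd t\Big|
+\Big\|\int_a^b\big(f_n(t,x)-f(t,x)\big)\dd t\Big\|
+\int_a^b\|g_n(t,x)-g(t,x)\|^2\dd t\longrightarrow0 .
\]
\end{definition}

This convergence persists along any fixed path, as in \cite{KK}.

\begin{lemma}\label{lem:RL}
Let $F_n\wto F$, let $y\in C([0,T];H)$, and let $\phi\in L^1(0,T;X)$ for a
Banach space $X$. Then the following quantities tend to zero:
\[
\sup_{t\le T}\Big\|\int_0^t(\gamma_n-\gamma)\phi\,\dd r\Big\|_X,\quad
\sup_{t\le T}\Big\|\int_0^t\big(f_n(y)-f(y)\big)\dd r\Big\|,\quad
\Big(\int_0^T\|g_n(y)-g(y)\|^2\dd r\Big)^{1/2}.
\]
In particular, $\int_0^T\gamma_nh_n\,\dd t\to\int_0^T\gamma h\,\dd t$ whenever
$h_n\to h$ in $L^1(0,T)$.
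\end{lemma}

\begin{proof}
For step functions $\phi$ and $y$, the integrals tend to zero for each $t$ by
definition. They do so uniformly, because they are Lipschitz in $t$ with a
common constant. Replacing $\phi,y$ by $\tilde\phi,\tilde y$ changes each
quantity by at most
$C(\|\phi-\tilde\phi\|_{L^1(0,T;X)}+\|y-\tilde y\|_{L^2(0,T;H)})$, for every
$n$. The claim follows since step functions are dense.
\end{proof}

We come to the main step of the paper.

\begin{theorem}\label{th:cont}
Let $F_n\wto F$ in $\CC$, and let $\zeta_n\to\zeta$ in
$L^2(\Omega,\mathcal F_s;H)$. Then for every $T>0$
\[
\lim_{n\to\infty}\E\sup_{s\le t\le s+T}
\|u_{F_n}(t,s,\zeta_n)-u_F(t,s,\zeta)\|^2=0 .
\]
\end{theorem}

\begin{proof}
Take $s=0$, and denote the two solutions by $u_n,u$ and their drifts by
$A_n,A$. Since \eqref{eq:lip} is uniform over $\CC$, we may assume that
$\zeta_n=\zeta$ and that $\zeta$ is bounded. Then $\mathcal E=\mathcal E(u)$
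has all moments by \eqref{eq:energy}. Fix $\delta>0$ and put $J=J_\delta$.
Below, $C$ may depend on $\zeta$, but not on $n$ or $\delta$.

\smallskip
\emph{Step 1: the comparison process.}
Let $v_n=Ju+z_n$, where
\[
z_n(t)=\int_0^tJ\big[A_n(u)-A(u)\big]\dd r
=-\int_0^t(\gamma_n-\gamma)JB(u)\,\dd r+J\int_0^t\big(f_n(u)-f(u)\big)\dd r .
\]
Since $\|B(x)\|_{L^1}\le2\|x\|_{L^3}^3$ and
$\|x\|_{L^3}^4\le\|x\|^2\|x\|_{L^6}^2\le C\|x\|^2\|x\|_V^2$, we have
\begin{equation}\label{eq:JB}
\int_0^T\|JB(u)\|_V^{4/3}\dd t\le C_\delta\,\mathcal E^2 .
\end{equation}
Hence $\sup_t\|z_n\|_V\le C_\delta\,\mathcal E^{3/2}$. Moreover,
$\sup_t\|z_n\|_V\to0$ almost surely, by Lemma \ref{lem:RL} applied to each
path of $u$. Dominated convergence gives
\begin{equation}\label{eq:z}
\E\sup_{t\le T}\|z_n(t)\|_V^4\longrightarrow0 .
\end{equation}

\emph{Step 2: the energy estimate.}
By construction, $\dd v_n=JA_n(u)\,\dd t+Jg(u)\,\dd W$. So $w=u_n-v_n$
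satisfies $w(0)=\zeta-J\zeta$ and
\[
\dd w=\big[A_n(u_n)-A_n(v_n)+a_n-c_nb_n\big]\dd t
+\big[g_n(u_n)-g_n(v_n)+\rho_n\big]\dd W,
\]
where $c_n=\gamma_n+i\beta$ and
\[
a_n=(1+i\alpha)\Delta z_n+f_n(v_n)-Jf_n(u),\qquad
b_n=B(v_n)-JB(u),\qquad \rho_n=g_n(v_n)-Jg(u).
\]
Lemma \ref{lem:ito} applies to $w$, because $v_n$ is bounded in $V$ along each
path, \eqref{eq:JB} holds, and $|c_n|\le2\gamma_n$. Use \eqref{eq:mono} for
$A_n$, and absorb $a_n$ by means of
$2\la a_n,w\ra\le\|a_n\|_{V^*}^2+\|w\|_V^2$. Then Lemma \ref{lem:gron} with
$p=1$ gives
\begin{equation}\label{eq:w}
\E\sup_{t\le T}\|w\|^2\le C\,\E\|\zeta-J\zeta\|^2
+C\,\E\int_0^T\Big(\|a_n\|_{V^*}^2+\|\rho_n\|^2
+\gamma_n\|b_n\|_{L^{4/3}}\|w\|_{L^4}\Big)\dd t .
\end{equation}

\emph{Step 3: the limit $n\to\infty$.}
By (H$_f$), (H$_g$) and \eqref{eq:J},
\[
\|a_n\|_{V^*}+\|\rho_n\|\le C\|z_n\|_V+C\sqrt\delta\,(1+\|u\|_V)
+\|g_n(u)-g(u)\|+\|(I-J)g(u)\| .
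\]
So \eqref{eq:z}, Lemma \ref{lem:RL} and dominated convergence give
\begin{equation}\label{eq:ar}
\limsup_{n\to\infty}\E\int_0^T\big(\|a_n\|_{V^*}^2+\|\rho_n\|^2\big)\dd t
\le C\delta+C\,\E\int_0^T\|(I-J)g(u)\|^2\dd t .
\end{equation}
By \eqref{eq:z}, $v_n\to Ju$ in $L^4(\Omega\times(0,T)\times\T^d)$. Together
with \eqref{eq:JB}, this gives $b_n\to B(Ju)-JB(u)$ in
$L^{4/3}(\Omega\times(0,T)\times\T^d)$. The last assertion of Lemma
\ref{lem:RL} now yields
\begin{align*}
\E\int_0^T\gamma_n\|v_n\|_{L^4}^4\dd t
&\longrightarrow\E\int_0^T\gamma\|Ju\|_{L^4}^4\dd t\le\E\,\mathcal E,\\
\E\int_0^T\gamma_n\|b_n\|_{L^{4/3}}^{4/3}\dd t
&\longrightarrow\E\int_0^T\gamma\|B(Ju)-JB(u)\|_{L^{4/3}}^{4/3}\dd t
=:\omega(\delta).
\end{align*}
Also $\E\int_0^T\gamma_n\|u_n\|_{L^4}^4\dd t\le C$ by \eqref{eq:energy}. By
H\"older's inequality with weight $\gamma_n$, the cubic term in \eqref{eq:w}
therefore has upper limit at most $C\omega(\delta)^{3/4}$. Since
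$u_n-u=w+z_n+(Ju-u)$, we conclude from \eqref{eq:z}--\eqref{eq:ar} that
\[
\limsup_{n\to\infty}\E\sup_{t\le T}\|u_n-u\|^2
\le C\Big(\delta+\E\sup_{t\le T}\|u-Ju\|^2
+\E\int_0^T\|(I-J)g(u)\|^2\dd t+\omega(\delta)^{3/4}\Big).
\]

\emph{Step 4: the limit $\delta\to0$.}
Each term on the right tends to zero by dominated convergence. Indeed, $J\to I$
strongly on $L_2(U,H)$, and uniformly on the compact set $u([0,T])\subset H$.
The integrand of $\omega(\delta)$ is at most $C\gamma\|u\|_{L^4}^4$, and it
tends to zero because $B:L^4\to L^{4/3}$ is continuous and $J\to I$ strongly on
both spaces.
\end{proof}

We apply this to averaging. For $F\in\CC$, let $F_\eps(t)=F(t/\eps)$ and
$F^\tau(t)=F(t+\tau)$, and write $F_\eps^\tau=(F_\eps)^\tau$. All of these
belong to $\CC$. We assume:
\begin{itemize}
\item[\textbf{(G)}] There is a time-independent triple
$\bar F=(\bar\gamma,\bar f,\bar g)$ such that, for each $x\in H$,
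\[
\frac1T\int_t^{t+T}\!(\gamma(r)-\bar\gamma)\dd r,\quad
\frac1T\int_t^{t+T}\!(f(r,x)-\bar f(x))\dd r,\quad
\frac1T\int_t^{t+T}\!\|g(r,x)-\bar g(x)\|^2\dd r
\]
tend to zero as $T\to\infty$, uniformly in $t\in\R$.
\end{itemize}
This is implied by conditions (G$_\gamma$), (G$_f$) and (G$_g^1$) of
\cite{CLR}. Under (G), $\bar F$ is a pointwise limit of time averages of $F$,
so $\bar F\in\CC$. A change of variables turns the integrals in Definition
\ref{def:weak} into $b-a$ times averages over intervals of length
$(b-a)/\eps_n$. Hence
\begin{equation}\label{eq:avgconv}
F_{\eps_n}^{\tau_n}\wto\bar F
\qquad\text{for all sequences }\eps_n\to0\text{ and }\tau_n\in\R .
\end{equation}

\begin{theorem}[First Bogolyubov theorem]\label{th:first}
Let $F\in\CC$ satisfy {\rm(G)}. Let $u^\eps$ and $\bar u$ solve \eqref{eq:eps}
and \eqref{eq:avg} with data $\zeta^\eps,\zeta\in L^2(\Omega,\mathcal F_s;H)$
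at time $s$. If $\E\|\zeta^\eps-\zeta\|^2\to0$, then
\[
\lim_{\eps\to0}\E\sup_{s\le t\le s+T}\|u^\eps(t)-\bar u(t)\|^2=0
\qquad\text{for every }T>0 .
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:cont} and \eqref{eq:avgconv} with $\tau_n=0$.
\end{proof}

\section{The second Bogolyubov theorem}\label{s:second}

Fix $\lambda_f\in\R$ such that $\kappa:=2\lambda_*-2\lambda_f-L_g^2>0$. Let
$\CC_0$ consist of those $F\in\CC$ for which
\[
\la f(t,x)-f(t,y),x-y\ra\le\lambda_f\|x-y\|^2,\qquad t\in\R,\ x,y\in H .
\]
This class is preserved by translation, rescaling and averaging.

\subsection{Bounded solution}
A solution on $\R$ is called \emph{bounded} if $\sup_t\E\|u(t)\|^2<\infty$.

\begin{prop}\label{prop:bdd}
There is a constant $M$ such that the following hold for all $F\in\CC_0$.
\begin{enumerate}
\item[(i)] For $t\ge s$,
$\E\|u_F(t,s,\zeta)-u_F(t,s,\zeta')\|^2\le e^{-\kappa(t-s)}\E\|\zeta-\zeta'\|^2$.
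\item[(ii)] Equation \eqref{eq:F} has a unique bounded solution $u_F$. It
belongs to $C_b(\R;L^2(\Omega;H))$ and satisfies $\E\|u_F(t)\|^2\le M$.
\item[(iii)] If $F_n\in\CC_0$ and $F_n\wto F$, then
$\E\sup_{[a,b]}\|u_{F_n}-u_F\|^2\to0$ for all $a<b$.
\item[(iv)] For $G\in\CC_0$ and $\tau\in\R$, the pair
$(u_F(\cdot+\tau),u_G(\cdot+\tau))$ has the same law as
$(u_{F^\tau},u_{G^\tau})$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:mono},
\[
2\la A(t,x)-A(t,y),x-y\ra+\|g(t,x)-g(t,y)\|^2\le-\kappa\|x-y\|^2,
\]
so It\^o's formula gives (i). Taking $y=0$, we get
$2\la A(t,x),x\ra+\|g(t,x)\|^2\le-\frac\kappa2\|x\|^2+C$. Hence
$\E\|u_F(t,s,0)\|^2\le M$, with $M$ independent of $F$ and of $t\ge s$.

For $r\le s\le t$, apply (i) to the data $u_F(s,r,0)$ and $0$ at time $s$:
\begin{equation}\label{eq:pull}
\E\|u_F(t,r,0)-u_F(t,s,0)\|^2\le Me^{-\kappa(t-s)} .
\end{equation}
Thus $u_F(t):=\lim_{s\to-\infty}u_F(t,s,0)$ exists in $L^2(\Omega;H)$, and its
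second moment is at most $M$. By (i), $u_F(t)=u_F(t,s,u_F(s))$ for $t\ge s$, so
$u_F$ has a version that is a solution on $\R$. It is mean-square continuous by
\eqref{eq:energy}. Uniqueness follows from (i) as $s\to-\infty$. This proves
(ii).

By \eqref{eq:pull}, the limit defining $u_F(a)$ is uniform over $\CC_0$. By
Theorem \ref{th:cont}, $u_{F_n}(a,s,0)\to u_F(a,s,0)$ in $L^2(\Omega;H)$ for
each $s\le a$. Hence $u_{F_n}(a)\to u_F(a)$, and a second application of
Theorem \ref{th:cont} gives (iii). Finally, the increments of $W$ are
stationary, so (iv) follows from the construction of $u_F$ and the last
assertion of Proposition \ref{prop:wp}.
\end{proof}

\subsection{The second Bogolyubov theorem}
Give $\CC$ the metrizable topology of uniform convergence on bounded subsets of
$\R\times H$. In this topology $\CC_0$ is closed, and $F_n\to F$ implies
$F_n\wto F$. Following \cite{CL,CLR}, call a bounded solution $u$ of
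\eqref{eq:F} \emph{strongly compatible in distribution} if, whenever the
translates $F^{\tau_n}$ of the triple $F$ converge, the processes
$u(\cdot+\tau_n)$ converge in distribution, uniformly on compact intervals.
This is the property through which Shcherbakov's method transfers recurrence
from the coefficients to the solution; see \cite[Section 2.3]{CL}.

\begin{theorem}[Second Bogolyubov theorem]\label{th:second}
Let $F\in\CC_0$ satisfy {\rm(G)}.
\begin{enumerate}
\item[(i)] For each $0<\eps\le1$, equation \eqref{eq:eps} has a unique solution
$u^\eps\in C_b(\R;L^2(\Omega;H))$, and it is strongly compatible in
distribution.
\item[(ii)] The unique bounded solution $\bar u$ of \eqref{eq:avg} is
stationary, and for every $T>0$
\[
\lim_{\eps\to0}\,\sup_{s\in\R}\,\E\sup_{s\le t\le s+T}
\|u^\eps(t)-\bar u(t)\|^2=0 .
\]
In particular,
$\sup_{t\in\R}W_2\big(\Law(u^\eps(t)),\Law(\bar u(0))\big)\to0$ as $\eps\to0$.
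\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:bdd}, with $u^\eps=u_{F_\eps}$ and
$\bar u=u_{\bar F}$. Suppose that $F_\eps^{\tau_n}\to G$. By (iv) and (iii),
the law of $u^\eps(\cdot+\tau_n)$ on $C([a,b];H)$ converges to that of $u_G$ in
the quadratic Wasserstein distance. This proves the first statement. Note that
the limit is the law of $u^\eps$ itself when $G=F_\eps$.

Since $\bar F^\tau=\bar F$, part (iv) shows that $\bar u$ is stationary. For
arbitrary $\eps_n\to0$ and $s_n\in\R$, put $G_n=F_{\eps_n}^{s_n}$. Then (iv),
\eqref{eq:avgconv} and (iii) give
\[
\E\sup_{[s_n,s_n+T]}\|u^{\eps_n}-\bar u\|^2
=\E\sup_{[0,T]}\|u_{G_n}-u_{\bar F}\|^2\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Global averaging principle in weak sense}\label{s:global}

Let $\mathcal H(F)$ be the closure of $\{F^\tau:\tau\in\R\}$. For
$G\in\mathcal H(F)$ and $\mu\in Pr_2(H)$, set
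\[
P^*(t,G,\mu)=\Law\big(u_G(t,0,\zeta)\big),\qquad\text{where }\Law(\zeta)=\mu .
\]
Proposition \ref{prop:wp} shows that $P^*$ is well defined and satisfies the
cocycle identity $P^*(t+r,G,\mu)=P^*(t,G^r,P^*(r,G,\mu))$. It is jointly
continuous by \eqref{eq:lip}, Theorem \ref{th:cont} and the continuity of
paths. Here we use that $\mathcal F_0$ is atomless, so that every coupling of
two laws is realized by $\mathcal F_0$-measurable data.

Write $\operatorname{dist}(D,D')=\sup_{\mu\in D}\inf_{\nu\in D'}W_2(\mu,\nu)$.
A set $\mathfrak A\subset Pr_2(H)$ is \emph{uniformly attracting} if
\[
\lim_{t\to\infty}\sup_{G\in\mathcal H(F)}
\operatorname{dist}\big(P^*(t,G,D),\mathfrak A\big)=0
\qquad\text{for every bounded }D\subset Pr_2(H).
\]
The \emph{uniform attractor} is a compact uniformly attracting set that is
contained in every closed uniformly attracting set.

\begin{theorem}[Global averaging principle]\label{th:global}
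Let $F\in\CC_0$ satisfy {\rm(G)}, and let $\mathcal H(F)$ be compact. Then:
\begin{enumerate}
\item[(i)] for each $0<\eps\le1$, the cocycle of \eqref{eq:eps} over
$\mathcal H(F_\eps)$ has a uniform attractor $\mathfrak A^\eps$;
\item[(ii)] the cocycle of \eqref{eq:avg} has the uniform attractor
$\bar{\mathfrak A}=\{\Law(\bar u(0))\}$;
\item[(iii)]
$\lim_{\eps\to0}\operatorname{dist}(\mathfrak A^\eps,\bar{\mathfrak A})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m(G)=\Law(u_G(0))$ and $\mathfrak A^\eps=m(\mathcal H(F_\eps))$. Rescaling
time is a homeomorphism of $\CC$, so $\mathcal H(F_\eps)$ is compact. By
Proposition \ref{prop:bdd}(iii), $m$ is continuous, so $\mathfrak A^\eps$ is
compact. Parts (iv) and (i) of that proposition give
\[
P^*(t,G,m(G))=m(G^t),\qquad
W_2\big(P^*(t,G,\mu),m(G^t)\big)\le e^{-\kappa t/2}\,W_2(\mu,m(G)).
\]
Hence $\mathfrak A^\eps$ is uniformly attracting. Since
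$m(G)=P^*(t,G^{-t},m(G^{-t}))$ for all $t\ge0$ and $\mathfrak A^\eps$ is
bounded, every closed uniformly attracting set contains each $m(G)$. This
proves (i). The same argument with $\mathcal H(\bar F)=\{\bar F\}$ proves (ii).
Finally, the laws $m(F_\eps^t)=\Law(u^\eps(t))$, $t\in\R$, are dense in
$\mathfrak A^\eps$. So (iii) follows from Theorem \ref{th:second}(ii).
\end{proof}

\appendix
\section{Existence of solutions}

This is the standard Galerkin and monotonicity argument \cite[Chapter 4]{LR}.
We include it only to show that the weight $\gamma$ causes no difficulty.

Take $s=0$, and let $P_n$ be the projection onto the Fourier modes
$0<|k|\le n$. The equation
\[
\dd u_n=P_nA(u_n)\,\dd t+P_ng(u_n)\,\dd W,\qquad u_n(0)=P_n\zeta,
\]
is finite dimensional and has locally Lipschitz coefficients. The proof of
\eqref{eq:energy} applies to it, so $u_n$ is global and
$\sup_n\E\,\mathcal E(u_n)<\infty$. Let $X$ be the reflexive space of
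progressively measurable $y$ with
$\E\int_0^T(\|y\|_V^2+\gamma\|y\|_{L^4}^4)\dd t<\infty$. Along a subsequence,
we have the weak convergences $u_n\to u$ in $X$, $f(u_n)\to\phi$ and
$g(u_n)\to\sigma$ in $L^2(\dd t\otimes\mathbb P)$, and $B(u_n)\to h$ in
$L^{4/3}(\gamma\,\dd t\otimes\mathbb P;L^{4/3})$. Since $|c|\le2\gamma$, it
follows that $A(u_n)\to a:=(1+i\alpha)\Delta u-ch+\phi$ weakly in $X^*$.
Testing against trigonometric polynomials shows that, for each $t$,
\[
u_n(t)\longrightarrow\zeta+\int_0^ta\,\dd r+\int_0^t\sigma\,\dd W
\qquad\text{weakly in }L^2(\Omega;H).
\]
The right side is a version of $u$. By Lemmas \ref{lem:ito} and
\ref{lem:gron}, it is continuous in $H$, satisfies It\^o's formula, and has
$\E\sup_t\|u\|^2<\infty$.

Let $\lambda=2L_f+L_g^2$ and $y\in X$. It\^o's formula for $u_n$ gives
\[
e^{-\lambda T}\E\|u_n(T)\|^2-\E\|\zeta\|^2
\le\E\int_0^Te^{-\lambda t}\big(2\la A(u_n),u_n\ra+\|g(u_n)\|^2
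-\lambda\|u_n\|^2\big)\dd t .
\]
From the bracket subtract
$2\la A(u_n)-A(y),u_n-y\ra+\|g(u_n)-g(y)\|^2-\lambda\|u_n-y\|^2$, which is
nonpositive by \eqref{eq:mono}. What remains is affine in
$(u_n,A(u_n),g(u_n))$, and the left side is weakly lower semicontinuous. So we
may pass to the limit. Subtracting It\^o's formula for $u$, we obtain
\[
\E\int_0^Te^{-\lambda t}\big(2\la a-A(y),u-y\ra+\|\sigma-g(y)\|^2
-\lambda\|u-y\|^2\big)\dd t\le0 .
\]
The choice $y=u$ gives $\sigma=g(u)$. Next take $y=u-\theta y'$ with $y'\in X$,
divide by $\theta$, and let $\theta\downarrow0$. This gives $a=A(u)$, so $u$ is
a solution.

By uniqueness, the whole sequence $u_n$ converges weakly to $u$. Each $u_n$ is
a measurable function of $\zeta$ and the increments of $W$, and hence so is the
weak limit. This gives the last assertion of Proposition \ref{prop:wp}. \qed

\begin{thebibliography}{99}

\bibitem{BM} N. N. Bogolyubov and Y. A. Mitropolsky,
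\emph{Asymptotic Methods in the Theory of Non-linear Oscillations},
Gordon and Breach, New York, 1961.

\bibitem{CCL} H. Chen, M. Cheng and Z. Liu,
Averaging principle and pullback attractor convergence for McKean--Vlasov
stochastic reaction--diffusion equations, arXiv:2608.09319 (2026).

\bibitem{CL} M. Cheng and Z. Liu,
The second Bogolyubov theorem and global averaging principle for SPDEs with
monotone coefficients, \emph{SIAM J. Math. Anal.} \textbf{55} (2023);
arXiv:2109.00371.

\bibitem{CLR} M. Cheng, Z. Liu and M. R\"ockner,
Averaging principle for stochastic complex Ginzburg--Landau equations,
arXiv:2203.02405, version dated October 10, 2022.

\bibitem{DL} R. J. DiPerna and P.-L. Lions,
Ordinary differential equations, transport theory and Sobolev spaces,
\emph{Invent. Math.} \textbf{98} (1989), 511--547.

\bibitem{Gi} I. I. Gikhman,
On a theorem of N. N. Bogolyubov,
\emph{Ukrain. Mat. Zh.} \textbf{4} (1952), 215--219.

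\bibitem{GS} I. Gy\"ongy and D. \v Si\v ska,
It\^o formula for processes taking values in intersection of finitely many
Banach spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{5}
(2017); arXiv:1609.01320.

\bibitem{Kh} R. Z. Khasminskii,
On the principle of averaging the It\^o's stochastic differential equations,
\emph{Kybernetika} \textbf{4} (1968), 260--279.

\bibitem{KK} M. A. Krasnosel'skii and S. G. Krein,
On the principle of averaging in nonlinear mechanics,
\emph{Uspekhi Mat. Nauk} \textbf{10} (1955), no.~3, 147--152.

\bibitem{Kr} N. V. Krylov,
A relatively short proof of It\^o's formula for SPDEs and its applications,
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{1} (2013), 152--174.

\bibitem{LR} W. Liu and M. R\"ockner,
\emph{Stochastic Partial Differential Equations: An Introduction},
Springer, Cham, 2015.

\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun and Y. Xie,
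Strong averaging principle for slow-fast stochastic partial differential
equations with locally monotone coefficients,
\emph{Appl. Math. Optim.} \textbf{87} (2023); arXiv:1907.03260.

\bibitem{MSV} B. Maslowski, J. Seidler and I. Vrko\v c,
An averaging principle for stochastic evolution equations. II,
\emph{Math. Bohem.} \textbf{116} (1991), 191--224.

\bibitem{SV} J. Seidler and I. Vrko\v c,
An averaging principle for stochastic evolution equations. I,
\emph{\v Casopis P\v est. Mat.} \textbf{115} (1990), 240--263.

\end{thebibliography}

\end{document}
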